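# Optimal Motion Planning for Two Square Robots in an Arbitrary Polygonal Environment

Claude

*Autonomous unpublished manuscript*

## Abstract

Two axis-parallel unit squares translate inside a polygon with holes that has $n$ vertices and edges of arbitrary slopes. We show that a collision-free motion of minimum total length can be computed in polynomial time.

- For $\ell_1$-lengths the algorithm is polynomial on a Turing machine, so the problem is in P.
- For Euclidean lengths it uses $n^{O(1)}$ operations on a real RAM. On a Turing machine it achieves additive error $2^{-L}$ in time polynomial in $L$ and the input size.

The algorithm rests on a structure theorem. Some optimal motion consists of a constant number of pieces. In each piece, either one robot stays on a fixed side of the other, or both robots turn only at vertices of the free space.

## 1 Introduction

Shortest paths for one translating robot in the plane are well understood. A second robot makes the configuration space four-dimensional, and shortest paths among polyhedra are already NP-hard in three dimensions [9]. Two unit squares form one of the simplest systems between these extremes. Whether their optimal motion can be computed in polynomial time has been asked repeatedly [1, 3, 4, 5]. We answer this question affirmatively.

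**Problem statement.** Let $W$ be a closed polygon with holes, with $n$ vertices, and let $\square=[-\frac12,\frac12]^2$. The *free space* of one robot is $F=\{p: p+\square\subseteq W\}$. It is a polygonal set with $O(n)$ vertices, possibly with degenerate parts. Every non-vertex point of $F$ has a convex neighborhood in $F$.

The *shadow* of a point $p$ is the open square $\mathrm{sh}(p)=p+(-1,1)^2$. A *configuration* $(a,b)\in F\times F$ gives the centers of the robots $A$ and $B$. It is *free* if $a\notin \mathrm{sh}(b)$. A *plan* is a continuous path of free configurations, and its *cost* is the total length of the paths $\pi_A,\pi_B$ of the two robots. MIN-SUM asks for a cheapest plan between two given configurations $\mathbf s$ and $\mathbf t$.

**Related work.** A feasible plan can be found in $O(n^2)$ time [15]. Without obstacles, optimal plans are known for two squares [11] and for two centrally symmetric convex robots [12]. For several squares in a convex domain, exact fixed-parameter algorithms are known under the $\ell_1$-metric [8].

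Among obstacles, Agarwal, Halperin, Sharir and Steiger [4] gave an FPTAS for two squares under the Euclidean metric. They noted that the exact problem might be NP-hard. Approximation schemes for more robots appear in [5, 6].

The closest result is due to Agarwal, de Berg, Holmgren, Steiger and Struijs [3]. They solve MIN-SUM in $O(n^4\log n)$ time when $W$ is rectilinear and lengths are measured in $\ell_1$, by moving an optimal plan onto a grid. They ask whether the problem is in P for general polygons.

**Our contributions.**

**Theorem 1.** *MIN-SUM for two unit squares in an arbitrary polygonal environment can be solved as follows.*

*(a) Under the $\ell_1$-metric, exactly and in polynomial time on a Turing machine, for rational input.*

*(b) Under the Euclidean metric, exactly and in $n^{O(1)}$ time on a real RAM that can extract roots of polynomials of bounded degree. On a Turing machine, a plan within $2^{-L}$ of the optimum can be found in time polynomial in $L$ and the input size.*

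Some such model is customary in (b), because even for one robot an exact algorithm must compare sums of square roots. Our exponent is a very large absolute constant.

The difficulty is that the position where the robots pass each other is a continuous variable. It can influence the next such position, and long chains of this kind drive the hardness proof of [9]. We show that two squares admit no long chain. There are three main steps.

1. An optimal plan splits into two plans that remain optimal when the robots may exchange their targets.
2. When the robots are diagonally opposite each other, the one closer to a distant target can take the lead. The other may have to step forward repeatedly, but it falls behind.
3. A robot on a nearly shortest path regularly passes a point where the other robot can reach it through an obstacle gap from at most one direction.

Several ingredients come from earlier work. Short axis-parallel chords and the ordering of monotone moves are used in [3]. Interference between robots across narrow gaps is studied in [2]. Coordination diagrams go back to [13]. Step 1 is analogous to the splitting of shortest noncontractible cycles [16], and the procedure in Step 2 resembles the preferred paths of [14].

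## 2 A Polynomial-Time Algorithm for MIN-SUM

### 2.1 Canonical plans

Unless stated otherwise, lengths are measured in the norm $\theta\|\cdot\|_2+(1-\theta)\|\cdot\|_1$, where $0<\theta\le1$. This norm is strictly convex and has the symmetries of the square. None of our constants depends on $\theta$.

The free configurations are those points of $F\times F$ that lie in one of the four half-spaces $\pm(x_A-x_B)\ge1$, $\pm(y_A-y_B)\ge1$. They form a finite union of convex polytopes. Hence a polygonal optimal plan exists whenever any plan exists, and we consider only polygonal plans. A *bend* of a path is a point where its direction changes.

A plan is *simple* if it stays in one of the four half-spaces, or if all bends of both paths are vertices of $F$. Our main technical result is proved in Sections 3 and 4.

**Theorem 2.** *There is an absolute constant $N_0$ such that, whenever a plan from $\mathbf s$ to $\mathbf t$ exists, some optimal plan is a concatenation of at most $N_0$ simple plans.*

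Call the lines $x=v_x\pm1$ and $y=v_y\pm1$, for vertices $v$ of $F$, *mirrors*. Let $S$ consist of:

- the vertices of $F$;
- the points where mirrors cross edges of $F$;
- for each mirror and each two vertices $u,w$ strictly on one side of it, the point where the segment from $u$ to the reflection of $w$ crosses the mirror.

Then $|S|=O(n^3)$, and $S$ does not depend on $\theta$.

**Lemma 3.** *In an optimal simple plan, each path has at most two bends outside $S$.*

*Proof.* We may assume that the plan satisfies $x_A\ge x_B+1$. Let $r$ be a bend of $\pi_A$ that is not a vertex of $F$. The corner at $r$ can be cut off by a short segment in $F$. Unless $r$ is a strict local maximum of $x$, the shorter path can be timed so that $x_A$ is at no moment smaller than before. So $r$ is a strict local maximum of $x$. Symmetrically, every bend of $\pi_B$ is a vertex or a strict local minimum of $x$.

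Cutting off $r$ by a short vertical segment must be infeasible. Hence $x_B=r_x-1$ at some moment when $A$ is at $r$. Just before $A$ reaches $r$ and just after it leaves, $x_B<r_x-1$. So $\pi_B$ has a local maximum of $x$ at level $r_x-1$. This maximum contains a bend, which must be a vertex. Thus $r$ lies on a mirror.

Let $u$ and $w$ be the nearest points before and after $r$ that are vertices of $F$ or ends of $\pi_A$. A local minimum separates any two local maxima, so $ur$ and $rw$ are segments. If $r$ lies on a non-vertical edge of $F$, then $r\in S$. Otherwise $r$ can slide along its mirror in both directions without changing any $x$-coordinate. By strict convexity it is then the reflection point of $u$ and $w$. So $r\in S$ unless $u$ or $w$ is an end of $\pi_A$. ∎

Let $K=6N_0$. A plan is *canonical* if its two paths have at most $K$ bends outside $S$.

**Corollary 4.** *For every $\theta\in[0,1]$, if a plan exists, then some optimal plan is canonical.*

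*Proof.* For $\theta>0$, combine Theorem 2 and Lemma 3. For $\theta=0$, take canonical optimal plans with $\theta\to0$. Their lengths are bounded, and hence so are their numbers of bends. Along a subsequence they visit the same sequences of points of $S$, and the remaining bends converge. Feasibility is a closed condition, so the limit is a canonical $\ell_1$-optimal plan. ∎

### 2.2 Computing an optimal canonical plan

Two paths can be *coordinated* if the robots can traverse them without collision and without backtracking. Equivalently, a monotone curve of free configurations joins opposite corners of the *coordination diagram*, the product of the two parameter intervals.

For $z=(z_1,\dots,z_K)$, let $P(z)$ consist of $S$, the four terminals and the points $z_i$. Consider two segments spanned by $P(z)$, each parametrized over $[0,1]$. The colliding parameter pairs form a relatively open convex subset $O$ of $[0,1]^2$, cut out by four lines. Add the four sides of the square to these lines. Each intersection of two of the eight lines within the square gives a *critical point* on each of the two segments. Let $Q(z)$ be the set of all critical points. It has polynomial size.

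**Lemma 5.** *If two paths with vertices in $P(z)$ can be coordinated, then they can be coordinated so that one robot moves at a time and the other waits at a critical point.*

*Proof.* The pairs of segments divide the diagram into cells. Take a monotone free curve, and round each of its crossing points with the cell boundaries down to critical coordinates. The rounding moves along a cell side. It passes through no collision, since the colliding interval of that side has critical endpoints.

Let $X\le Y$ be consecutive crossing points, with roundings $X'\le Y'$. The curve extends backward to $X'$. Suppose $Y'$ is to the left of $Y$; the vertical case is symmetric. Consider the vertical segment from the extended curve up to $Y'$. If $O$ met this segment, the part of $O$ to its right would be enclosed by the curve and the segment $Y'Y$. The rightmost vertex of $O$ would then give a critical value between $Y'$ and $Y$, which is impossible.

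So a monotone free curve joins $X'$ to $Y'$ within the cell. If $O$ met both L-shaped paths from $X'$ to $Y'$, then by convexity it would meet this curve. Hence one of them is free. ∎

Let $G(z)$ be the graph on the free configurations in $Q(z)\times Q(z)$. Its edges are the feasible straight moves of one robot, weighted by length. Every path in $G(z)$ is a plan. By Lemma 5, $G(z)$ contains an optimal plan if $z$ lists the bends outside $S$ of a canonical optimal plan. It remains to find such a $z$.

**The algorithm.** Regard $z$ as $2K$ real variables, and consider all predicates of the following kinds:

- a given segment spanned by $P(z)$ meets a given piece of a fixed convex decomposition of $\mathbb R^2\setminus F$;
- a given critical point exists;
- one critical point precedes another on a segment;
- the move between two critical points meets the shadow of a third.

There are polynomially many predicates. Each is described by $O(1)$ polynomials of bounded degree.

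Enumerate all sets of at most $2K$ segments incident to the points $z_i$. For each set, introduce a variable for the length of each segment and a variable $w$ for their sum. Compute a cylindrical algebraic decomposition, with $w$ as the first coordinate, adapted to the predicates and to the equations defining these lengths. The number of variables and the degrees are bounded. Hence the decomposition can be computed in polynomial time, together with a sample point of bounded algebraic degree in each cell [7, Chapter 11]. For rational input, the bit complexity is also polynomial.

For every sample point $z$, compute a shortest path from $\mathbf s$ to $\mathbf t$ in $G(z)$. Return the cheapest one, or report infeasibility if there is none.

**Correctness.** Take a canonical optimal plan, and fix its two sequences of vertices, treating the $z_i$ as symbols. Its cost is a constant plus $w$, for one of the enumerated sets of segments. By Lemma 5, the feasibility of these two sequences depends only on the truth values of the predicates. They are therefore feasible throughout the cell that contains the optimum.

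This cell projects to a point or an open interval of the $w$-axis. By optimality, it projects to a point. So its sample point is also optimal.

Under the $\ell_1$-metric, all weights of $G(z)$ lie in one number field of bounded degree, so all comparisons take polynomial time. Under the Euclidean metric, $G(z)$ can still be built exactly, and its weights can be approximated to polynomially many bits. This proves Theorem 1, given Theorem 2.

## 3 Coordinating Shortest Paths

A *geodesic* is a shortest path in $F$, and $d$ denotes geodesic distance. A *$\delta$-geodesic* is a path whose length exceeds the distance between its ends by at most $\delta$. Its subpaths are also $\delta$-geodesics.

A path is *monotone* if it is monotone in both coordinates. It *heads NE* if neither coordinate decreases, and similarly for the other quadrants. Boxes and squares are axis-parallel. A box is *small* if both its sides are shorter than 1. A component of $F$ is *large* if it lies in no small box.

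### 3.1 Teeth, notches and seals

If $p\notin F$, then $p+\square$ contains a point $w$ of the open set $\mathbb R^2\setminus W$, and $w+\square$ misses $F$. We can choose $w$ so that $p$ is interior to $w+\square$. Thus the complement of $F$ is a union of closed unit squares. It is also a union of open unit squares, which we call *blocks*.

**Lemma 6.**

*(a) An axis-parallel segment of length at most 1 with endpoints in $F$ lies in $F$. We call it a* chord.

*(b) Each interior local extremum of $y$ on a geodesic is attained along a horizontal segment of length at least 1, called a* tooth. *The same holds with $x$ and $y$ exchanged. A geodesic is monotone until it leaves the shadow of its first point. These statements also hold for shortest paths in the intersection of $F$ with a box.*

*(c) Call $p,q$* linked *if they are connected within the intersection of $F$ and some closed unit square. Then every geodesic between them is monotone, and $d(p,q)\le\|p-q\|_1$.*

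*(d) Within a closed square of side $\frac12$, a path in $F$ visits at most four components of the free part of that square. A 1-geodesic inside a square of side $R\ge1$ has length $O(R^2)$.*

*Proof.* (a) A closed unit square that meets the segment contains one of its endpoints.

(b) An extremum attained along a shorter segment can be cut off by a chord. A geodesic is monotone up to the end of its first tooth, and by then it has moved by at least 1 in one coordinate.

(c) A shortest path within the square is monotone, since otherwise a chord shortens it. So $d(p,q)\le\|p-q\|_1\le2$. A geodesic that is monotone in just one coordinate is also shortened by a chord. One that is monotone in neither has two perpendicular teeth and length greater than 2.

(d) By (a), the free part of each side is connected. So at most four components reach the boundary. Two points of one component are at distance at most 1, so a 1-geodesic has length at most 2 inside each component. ∎

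In particular, a geodesic inside a small box is monotone and shorter than 2.

Two placements can overlap without being linked. A *notch point* of $b\in F$ is a point of $\mathrm{sh}(b)$ that lies in a large component of $F$ and is not linked to $b$. By Lemma 6(a), it lies in one of the four open quadrants around $b$. We call that quadrant *notched*. We describe the NE quadrant, and the others are symmetric.

**Lemma 7.** *If $q$ is a notch point NE of $b$, then there are intersecting blocks $N\ni(b_x,q_y)$ and $E\ni(q_x,b_y)$.*

*Proof.* A block that meets the box spanned by $b$ and $q$ contains exactly one of its NW and SE corners. Suppose the blocks of the first kind are disjoint from those of the second kind. Then the staircase bounding the union of the first kind, completed along the sides of the box, is a monotone path in $F$ from $b$ to $q$. ∎

We call $(N,E)$ a *seal*. Its *near zone* and *far zone* are the small boxes
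$$Z=(\mathrm{left}\,N,\ \mathrm{left}\,E]\times(\mathrm{bot}\,E,\ \mathrm{bot}\,N],$$
$$Z'=[\mathrm{right}\,N,\ \mathrm{right}\,E)\times[\mathrm{top}\,E,\ \mathrm{top}\,N).$$
We have $b\in Z$ and $q\in Z'$. The *exits* of $Z$ are the points of its left and bottom sides. The exits of $Z'$ are the points of its right and top sides. Put $\Omega=\{x>\mathrm{left}\,N,\ y>\mathrm{bot}\,E\}$.

**Lemma 8.** *Let $z\in F$ lie in the closure of $Z$.*

*(a) A path in $F$ enters or leaves a zone only at an exit. A path that heads NE from a point of $Z$ stays in $Z$. A robot at an exit of one zone does not collide with a robot in the closure of the other.*

*(b) Every point of $F\cap\mathrm{sh}(z)\cap\Omega$ lies in $Z$ or $Z'$, and no point of $Z'$ is linked to $z$.*

*(c) Every notch point NE of $z$ lies in $Z'$. In particular, the NE quadrant of an exit of $Z$ is not notched.*

*(d) If a geodesic enters and then leaves $Z'$, this* pass *is monotone and joins the two exit sides. The geodesic visits $Z'$ at no other time.*

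*Proof.* Parts (a) and (b) are immediate from the positions of $N$ and $E$.

For (c), suppose a notch point $q$ NE of $z$ lies in $Z$. Take a seal $(N_1,E_1)$ for $z$ and $q$, with far zone $Z_1'\ni q$. The exits of $Z'_1$ have $x\ge z_x+1$ or $y\ge z_y+1$, so they are outside the closure of $Z$. The exits of $Z$ have $x\le z_x$ or $y\le z_y$, so they are outside the closure of $Z_1'$. Thus no path from $q$ leaves $Z\cap Z'_1$. This contradicts the assumption that the component of $q$ is large.

For (d), any two free points on one exit side span a chord. So the geodesic between them is that chord. This excludes entering and leaving through the same side. A second visit would contradict the same fact or create a tooth shorter than 1. ∎

### 3.2 Checkpoints

A free configuration $(a,b)$ is a *checkpoint* if it is *diagonal*, meaning $|a_x-b_x|=|a_y-b_y|$, or if $\|a-b\|_\infty\ge6$.

**Lemma 9.** *Let $(a,b)$ be a checkpoint, and let $\alpha$ be a geodesic of length at least 2 from $a$ to $a'$.*

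*(a) If $\alpha$ contains a point of $\mathrm{sh}(b)$ linked to $b$, then $d(b,a')<d(a,a')$.*

*(b) If $a$ lies in the far zone of a seal of $b$, then $\alpha$ leaves that zone before it enters $\mathrm{sh}(b)$.*

*Proof.* Both claims are clear if $\|a-b\|_\infty\ge6$. So let $b=(0,0)$ and $a=(\rho,\rho)$ with $\rho\ge1$.

(a) It suffices to find a point $q$ of $\alpha$ with $d(b,q)<d(a,q)$. Let $q\in\mathrm{sh}(b)$ be a linked point of $\alpha$. If $q_x\le0$, then $d(a,q)\ge1+|q_x|>\|q\|_1$. The case $q_y\le0$ is symmetric.

Otherwise follow $\alpha$ from $q$ until it leaves $(0,1)^2$. If it ends first, then $d(b,a')<2\le d(a,a')$. If it leaves at a point of $\mathrm{sh}(b)$, the previous case applies. By symmetry, it remains to treat an exit point $e=(e_x,1)$ with $0\le e_x\le1$. This point is linked to $b$, so $d(b,e)\le1+e_x$.

Between $a$ and $e$ there is a horizontal tooth below height 1. Counting it and the descent to it gives $d(a,e)>\rho$. This suffices if $e_x\le\rho-1$. Otherwise $|a_x-e_x|<1$, so the subpath is not $x$-monotone and also has a vertical tooth. Then $d(a,e)>2$.

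(b) Otherwise $\alpha$ heads SW inside the zone and cannot reach an exit. Its length would then be less than 2. ∎

The next lemma deals with notch points.

**Lemma 10.** *Let $(a,b)$ be a checkpoint. Let $\alpha,\beta$ be geodesics from $a$ to $a'$ and from $b$ to $b'$, of lengths $L_A\ge2$ and $L_B$. Suppose $d(b,a')\ge L_A$. Then at least one of the following holds.*

- *The robots can advance along $\alpha$ and $\beta$, without collision or backtracking, until $A$ reaches $a'$.*
- *The path $\alpha$ contains notch points of both $b$ and $b'$, and $L_B\le\frac23L_A+6$.*

*Proof.* Parametrize both paths by arclength. We proceed in stages. At the start of a stage, $A$ is at $e=\alpha(s)$ and $B$ is at $z=\beta(t)$. The *lead* is $\ell=s-t$.

If the rest of $\alpha$ avoids $\mathrm{sh}(z)$, then $A$ completes $\alpha$. Otherwise, as we show below, $\alpha$ next enters $\mathrm{sh}(z)$ at notch points. Choose a seal for them and make three moves.

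1. $A$ advances to the point where it enters the far zone.
2. $B$ advances to its first exit $z'$ from the near zone.
3. $A$ passes through the far zone to its exit $e'$, or to $a'$ if $\alpha$ ends there.

These moves are feasible by Lemma 8(a). The move of $B$ has length at most $\|z'-z\|_1<2$. If $\beta$ ends during the second move, then $B$ stays at $z'=b'$. In that case we *fail* if the rest of $\alpha$ meets $\mathrm{sh}(b')$. One special first stage is treated differently below.

**Invariant.** After a stage, reflect so that its seal $(N,E)$ is NE of $z$. Put
$$H=\ell+(e_x-z_x),\qquad V=\ell+(e_y-z_y).$$
Both offsets lie in $(0,2)$. By Lemma 8(c,d), the rest of $\alpha$ has no notch point NE of $z$. We maintain one of the following conditions.

- (I1) $\min(H,V)\ge1$.
- (I2) $\max(H,V)\ge2$, and $z$ is an exit of $Z$ or is $b'$.

We will use one observation twice:

(†) When $\alpha$ first leaves $\Omega$ after $e$, it does so at height $\mathrm{bot}\,E$ with $x\ge\mathrm{right}\,E$, or at abscissa $\mathrm{left}\,N$ with $y\ge\mathrm{top}\,N\ge e_y$. In the second case it has already moved horizontally by at least 1.

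**No linked point is met.** In the first stage this is Lemma 9(a). In a later stage, suppose $q=\alpha(s^*)\in\mathrm{sh}(z)$ is linked to $z$, with $s^*>s$. It suffices to find such a point with $s^*-t>\|q-z\|_1$. Indeed, then
$$d(b,a')\le t+\|q-z\|_1+L_A-s^*<L_A,$$
contrary to the hypothesis.

Assume (I1). If $q$ is strictly NE of $z$, then $q\in Z$, and we replace $q$ by the exit through which $\alpha$ entered $Z$. So by symmetry we may assume $q_x\le z_x$. Then $s^*-t\ge H+|q_x-z_x|>\|q-z\|_1$.

Assume (I2), say with $V\ge2$. By Lemma 8(a,b), $\alpha$ leaves $\Omega$ no later than at $q$. In the first case of (†), it crosses height $z_y$, so $s^*-t\ge V$. In the second case, $s^*-t\ge\ell+1+(e_y-q_y)>V$. Either bound exceeds $\|q-z\|_1$, which is less than 2.

**The invariant is preserved.** Primes denote values after the stage, oriented toward the new seal. Suppose the new notch is in a western quadrant. Let $x=r$ be the western side of its near zone, so $r\le\min(z_x,z'_x)$. The pass of $A$ touches the line $x=r-1$. Hence $A$ travels at least $(e_x-r+1)+(e'_x-r+1)$, and
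$$H'\ge H+2+2\big(\min(z_x,z'_x)-r\big)-|z'_y-z_y|>H+1.\tag{1}$$
Likewise, a southern notch gives $V'>V+1$. So (I1) is always followed by (I2).

Now assume (I2), say with $V\ge2$; in particular $\ell\ge0$. The only case not covered by (1) and its analogue is a NW notch with $H<1$. Then $e_x-z_x<1$, so $z$ is on the bottom side of $Z$, and $\beta$ reached $z$ descending. The new near zone is too narrow for a tooth, so $z'_y\le z_y$.

The new pass touches a line to the west of $\Omega$, and $e'_y>z_y$. In both cases of (†), the distance $\Delta$ traveled by $A$ therefore satisfies $\Delta+e'_y\ge1+e_y$. Thus
$$V'\ge\ell+1+e_y-z'_y-\|z'-z\|_1=V+1-|z'_x-z_x|\ge2.$$

**The first stage.** If $\|a-b\|_\infty\ge6$, then $A$ travels at least 4, and (I2) holds. Otherwise let $b=(0,0)$ and $a=(\rho,\rho)$, so that initially $H=V=\rho\ge1$. If the notch is not NE, then (1) or its analogue gives (I2).

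Suppose it is NE. By Lemma 9(b), $\alpha$ enters the far zone from outside. If it ends there, this stage is the last. Otherwise, by symmetry, the pass heads SE from $(x_0,\mathrm{top}\,N)$ to $e=(\mathrm{right}\,E,y_0)$, where $0<x_0,y_0<1$.

In this special stage, $B$ stops as soon as it reaches $x=x_0-1$ or $y=y_0-1$. This clears the pass. The position $z$ of $B$ lies in the closure of $Z$ and satisfies $|z_x|\le\mathrm{right}\,E-x_0$.

Since $x_0<1$, the part of $\alpha$ up to $e$ has a vertical tooth. We claim that its horizontal travel before the pass is at least $y_0$. If this part is $y$-monotone, then $\rho\ge y_0+1$, and that travel is at least $\rho-x_0>y_0$. If it is not, a horizontal tooth precedes the pass.

Adding the horizontal travel and the vertical tooth gives $s\ge y_0+1+|z_x|$. So $\ell\ge y_0+1-|z_y|>0$. As $e_x-z_x\ge1$ and $z_y<y_0$, we obtain
$$H>1,\qquad V\ge1+2y_0-|z_y|-z_y\ge1.$$
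So (I1) holds.

**The speed of $B$.** Each completed stage after the first advances $A$ by at least 1, so the procedure terminates. Consider such a stage that starts with $t\ge2$. By symmetry, $z$ is on the bottom side of $Z$.

Followed backward from $z$, the path $\beta$ rises and stays monotone until it leaves $\mathrm{sh}(z)$. By Lemma 8(a), it cannot head NE. So it heads NW, and the NW quadrant of $z$ is not notched. The new notch is therefore southern.

Let the bottom of its near zone be at height $z_y-f$, where $0\le f<1$. Then $A$ descends by at least $2+f$. Robot $B$ does not rise, so it travels at most $1+f\le\frac23(2+f)$.

Stages that start with $t<2$ end with $t<4$, and a last, unfinished stage adds less than 2. So if we fail, then $L_B\le\frac23L_A+6$. In that case $\alpha$ contains a notch point of $b'$. It also contains one of $b$, because otherwise $A$ completes $\alpha$ at once. ∎

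**Lemma 11.** *Let $(a,b)$ and $(a',b')$ be checkpoints. Let $\alpha,\beta$ be geodesics from $a$ to $a'$ and from $b$ to $b'$, of lengths $L_A,L_B\ge2$. Suppose $d(b,a')\ge\max(L_A,L_B)$. Then $\alpha$ and $\beta$ can be coordinated unless*

*(i) $L_B\le\frac23L_A+6$ and $\alpha$ contains notch points of both $b$ and $b'$, or*

*(ii) $L_A\le\frac23L_B+6$.*

*Proof.* Lemma 10 gives a monotone free curve in the diagram from $(0,0)$ to the side $s=L_A$. Applied backward from $(a',b')$, with the robots' roles exchanged, it gives one from the side $t=0$ to $(L_A,L_B)$. These curves meet. Follow the first up to a common point, and then follow the second. ∎

Write $\mathrm{opt}(\mathbf p,\mathbf q)$ for the optimal cost, and $\bar{\mathbf q}$ for $\mathbf q$ with the robots exchanged.

**Lemma 12.** *Let $\mathbf p=(a,b)$ and $\mathbf q=(a',b')$ be checkpoints. Suppose each of $a,b$ is at $\ell_\infty$-distance at least 3 from each of $a',b'$. Then*
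$$\min\{\mathrm{opt}(\mathbf p,\mathbf q),\mathrm{opt}(\mathbf p,\bar{\mathbf q})\}\le d(a,a')+d(b,b')+40.$$

*Proof.* We may assume that geodesics $\alpha$ from $a$ to $a'$ and $\beta$ from $b$ to $b'$ exist. Say that a path *hits* $p$ if it contains a point of $\mathrm{sh}(p)$ linked to $p$.

Suppose $\alpha$ does not hit $b$ and $\beta$ does not hit $a'$. Move $A$ along $\alpha$. By Lemmas 8(c,d) and 9(b), its notch points lie on at most four passes. For each pass, $B$ moves to an exit of the near zone and returns afterward, at a cost of at most 4. Then move $B$ along $\beta$, using the time-reversed procedure. The total extra cost is at most 32. The same argument applies with the order of the robots reversed.

Suppose neither order applies. By Lemma 9(a), the largest of the four distances from $\{a,b\}$ to $\{a',b'\}$ is $d(a,a')$ or $d(b,b')$. By the same lemma, one order then applies to the exchanged targets. It remains to show that
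$$d(a,b')+d(b,a')\le d(a,a')+d(b,b')+8.$$
Up to symmetry there are two cases.

- If $\alpha$ hits $b$ and $\beta$ hits $a$, then $d(b,a')\le d(a,a')+2$ and $d(a,b')\le d(b,b')+2$.
- If $\alpha$ hits $b$ at $u$ and $b'$ at $u'$, then the left side is at most $d(a,u')+d(u,a')+4\le d(a,a')+d(u,u')+4$. Moreover $d(u,u')\le d(b,b')+4$. ∎

### 3.3 Nearly shortest paths

Fix $\delta=10^{-6}$. Call a point *clear* if at most one of its quadrants is notched.

**Lemma 13.** *There is a constant $C_1$ such that every $\delta$-geodesic of length at least $C_1/2$ contains a clear point.*

*Proof.* Suppose a long $\delta$-geodesic $\gamma$, parametrized by arclength, has no clear point. We work in its middle part. By Lemma 6(d), from any point of this part $\gamma$ leaves the point's shadow in both directions.

By Lemma 8, a notched quadrant remains notched at nearby times. For as long as it remains notched, $\gamma$ stays in one near zone, and so this lasts for length at most $2+\delta$.

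Call a time *triple* if at least three quadrants are notched. The triple times form an open set. On an interval without triple times, the two notched quadrants do not change. Hence every interval of length 3 contains a triple time.

**At a triple time, $\gamma$ turns by a right angle.** Let $z=\gamma(t)$ be the origin, and let the NE, NW and SW quadrants be notched. Follow $\gamma$ backward and forward until it first leaves $\mathrm{sh}(z)$, at points $p^-$ and $p^+$.

By Lemma 6(b), every point passed on the way is joined to $z$ by a monotone path. So it lies in one of the three near zones or in the SE quadrant. The closures of the zones are inside $\mathrm{sh}(z)$. Hence $p^\pm$ lie in the closed SE quadrant and are linked to $z$, and the SE quadrant is not notched. Let $\sigma^\pm$ be geodesics from $z$ to $p^\pm$. They head SE, and together they form a $\delta$-geodesic.

Say $p^-_x\le p^+_x$, and let $m$ be a point of $\sigma^+$ with $m_x=p^-_x$. The chord $p^-m$ gives
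$$1\ge d(p^-,m)\ge1+d(z,m)-\delta.$$
So $\min(p_x^-,p_x^+)\le\delta$. In the same way, $\min(|p_y^-|,|p_y^+|)\le\delta$. Thus one of $p^\pm$ is within $\delta$ of $(1,0)$, and the other is within $\delta$ of $(0,-1)$.

Each of the two subpaths of $\gamma$ has length at most $1+2\delta$. So each follows its half-axis at unit speed, up to an error of $2\sqrt\delta$ in each coordinate. We call these subpaths the *arms* at $z$.

**Consecutive turns.** An arm is nearly straight, so two triple times cannot differ by an amount in $[0.1,0.9]$. Take a maximal interval without triple times that has length at least $0.8$. Choose triple times $t_1<t_2$ just outside its two ends. They can be chosen so that the same two quadrants are notched throughout $[t_1,t_2]$.

Then $z_1=\gamma(t_1)$ and $z_2=\gamma(t_2)$ share two near zones, and $z_2$ lies on the forward arm at $z_1$. By symmetry, assume that this arm points east and that the un-notched quadrant of $z_1$ is SE. The backward arm at $z_2$ points west. So the un-notched quadrant of $z_2$ is SW or NW.

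If it is SW, the geodesics $\sigma^-$ at $z_1$ and $\sigma^+$ at $z_2$ both point south and lean toward each other. Half a unit below $z_1$, they are joined by a horizontal chord. Along the $\delta$-geodesic formed by these two geodesics and $\gamma[t_1,t_2]$, the ends of that chord are more than $1.7$ apart. This is a contradiction.

If it is NW, the shared quadrants are NE and SW. The geodesic $\sigma^+$ at $z_2$ rises by 1 and moves west by at most $\delta$. It must therefore leave the shared NE zone. But it is never below $z_2$ or west of $z_1$, so it never reaches an exit. This is again a contradiction. ∎

## 4 Proof of the Structure Theorem

### 4.1 Exchanging the targets

Call an optimal plan from $\mathbf p$ to $\mathbf q$ *stable* if $\mathrm{opt}(\mathbf p,\mathbf q)\le\mathrm{opt}(\mathbf p,\bar{\mathbf q})$. Every subplan of a stable plan is stable.

**Lemma 14.** *Every optimal plan is a concatenation of at most two stable plans.*

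*Proof.* Along the plan, consider $g(\mathbf p)=\mathrm{opt}(\mathbf s,\bar{\mathbf p})-\mathrm{opt}(\mathbf s,\mathbf p)$. This function is either identically infinite or continuous, and $g(\mathbf s)\ge0$. If $g(\mathbf t)\ge0$, the plan is stable.

Otherwise choose $\mathbf p$ on the plan with $g(\mathbf p)=0$. The prefix ending at $\mathbf p$ is stable. Also
$$\mathrm{opt}(\mathbf s,\mathbf p)+\mathrm{opt}(\mathbf p,\mathbf t)\le\mathrm{opt}(\mathbf s,\bar{\mathbf p})+\mathrm{opt}(\bar{\mathbf p},\mathbf t).$$
Hence $\mathrm{opt}(\mathbf p,\mathbf t)\le\mathrm{opt}(\mathbf p,\bar{\mathbf t})$, and the suffix is stable. ∎

It therefore suffices to treat stable plans. Among all optimal plans with the same ends as a given stable plan, choose one that splits into the fewest simple *pieces*. Call the times between pieces *junctions*. Minimality gives the following property.

(M) A subplan with at least $r+2$ junctions in its interior cannot be replaced by $r$ simple plans of no greater cost.

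Suppose that the number of pieces exceeds a sufficiently large absolute constant. We derive a contradiction.

### 4.2 Selecting checkpoints

Let $C_2$ bound the length of a geodesic inside a square of side 12. Let $D$ be a constant that is sufficiently large compared with $C_1$ and $C_2$.

Any two consecutive pieces contain a checkpoint with $\|a-b\|_\infty\le6$. Otherwise one of two things happens. The robots may stay more than 6 apart, in which case optimality forces all bends to be vertices of $F$. Or they may stay closer and never be diagonal, in which case they remain in one half-space. Either way, the two pieces could be merged. So we can choose many such checkpoints, with at least three junctions strictly between any two.

Cover the plane by a grid of closed cells of side $\frac12$. The *type* of a checkpoint records a half-space containing it. It also records, for each robot, a cell containing the robot and its component within that cell.

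Two chosen checkpoints cannot have the same type. If they did, both geodesics between them would be monotone by Lemma 6(c). Say the common half-space is $x_A\ge x_B+1$. Move $A$ first if it goes right, and $B$ first otherwise. This is a simple plan, contrary to (M).

By Lemma 6(d), only $O(D^2)$ types occur within distance $D+12$ of any point. A greedy selection therefore leaves many checkpoints $\mathbf p_i=(a_i,b_i)$ such that, for $i\ne j$, each of $a_i,b_i$ is at $\ell_\infty$-distance at least $D$ from each of $a_j,b_j$.

The *excess* between $\mathbf p_i$ and $\mathbf p_j$ is the cost of that subplan minus $d(a_i,a_j)+d(b_i,b_j)$. Excess is superadditive. By stability and Lemma 12, it is at most 40 in total. Hence there is a long run of consecutive selected checkpoints with excess at most $\delta$. Within this run, both robots follow $\delta$-geodesics.

Color each pair $i<j$ in the run as follows.

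- If $\max\{d(a_i,a_j),d(b_i,b_j)\}>\max\{d(a_i,b_j),d(b_i,a_j)\}$, record a robot that attains the maximum on the left.
- Otherwise Lemma 11 applies, possibly with the robots' roles exchanged. By (M), the geodesics cannot be coordinated. So the distance of one robot is at most $\frac23$ of the other's plus 6. Record that robot, and record which of $d(a_i,b_j)$ and $d(b_i,a_j)$ is larger.

There are six colors. By Ramsey's theorem, we find five checkpoints $\mathbf p_0,\dots,\mathbf p_4$ all of whose pairs have the same color. Up to renaming the robots and reversing time, two cases remain.

### 4.3 Case I: exchanging the targets is cheaper

Here $d(a_i,a_j)>\max\{d(a_i,b_j),d(b_i,a_j)\}$ for all $i<j$. Since $A$ follows a $\delta$-geodesic,
$$d(a_1,b_3)\ge d(a_1,a_4)-d(b_3,a_4)>d(a_1,a_4)-d(a_3,a_4)\ge d(a_1,a_3)-\delta.$$
Using $\mathbf p_0$ in the same way gives $d(b_1,a_3)>d(a_1,a_3)-\delta$.

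So $d(a_1,b_3)$ and $d(b_1,a_3)$ are large, differ by at most $\delta$, and are at most $d(a_1,a_3)$. Apply Lemma 11 from $\mathbf p_1$ to $\bar{\mathbf p}_3$, with the robots' roles exchanged. Neither exception can occur. Therefore
$$\begin{aligned}\mathrm{opt}(\mathbf p_1,\bar{\mathbf p}_3)&\le d(a_1,b_3)+d(b_1,a_3)\\&\le d(a_1,b_2)+d(b_2,b_3)+d(b_1,b_2)+d(b_2,a_3)\\&<d(a_1,a_2)+d(b_2,b_3)+d(b_1,b_2)+d(a_2,a_3)\\&\le\mathrm{opt}(\mathbf p_1,\mathbf p_3).\end{aligned}$$
This contradicts stability.

### 4.4 Case II: one robot pulls ahead

Here, for all $i<j$,
$$d(b_i,a_j)\ge d(a_i,a_j)\qquad\text{and}\qquad d(b_i,b_j)\le\tfrac23d(a_i,a_j)+6.$$

Measure the arclengths of $A$ and $B$ from $\mathbf p_0$, and let $\lambda$ be their difference. Write $s_i,t_i,\lambda_i$ for the values at $\mathbf p_i$. Then $\lambda_0=0$ and $\lambda_{i+1}-\lambda_i\ge\Lambda:=D/3-7$.

Since $d(b_0,a_4)\ge s_4-\delta$, the triangle inequality gives
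$$d\big(\pi_B(t'),\pi_A(s')\big)\ge s'-t'-\delta\tag{2}$$
for all arclengths $s',t'$ in this part of the plan.

**Choosing a clear point.** By Lemma 13, we can choose times between $\mathbf p_2$ and $\mathbf p_3$ at which $B$ is at a clear point, such that $B$ travels at most $C_1$ in each resulting interval. Within one interval, $\lambda$ drops by at most $C_1$. Let $\tau$ be the first chosen time with $\lambda(\tau)\le\lambda_3+C_1$. The last chosen time qualifies, so $\tau$ exists. Then
$$\lambda_1+\Lambda-C_1\le\lambda(\tau)\le\lambda_4-\Lambda+C_1.\tag{3}$$

Let $(a,b)$ be the configuration at time $\tau$, with arclengths $s,t$. Let $\alpha^-$ be a geodesic from $a_1$ to $a$, and let $\alpha^+$ be a geodesic from $a$ to $a_4$. Put $C=C_2+4$. By (2), every point within geodesic distance $C$ of $a$ is at distance at least $\lambda(\tau)-\delta-C>2$ from $b$. So no such point is linked to $b$.

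**Claim.** *Let $u\in\alpha^-$ satisfy $d(u,a)\le4$. If $\alpha^-$ has no notch point of $b$ up to $u$, then its part up to $u$ can be coordinated with a geodesic from $b_1$ to $b$. Likewise, if $u\in\alpha^+$ satisfies $d(u,a)\le4$ and $\alpha^+$ has no notch point of $b$ from $u$ on, then its part from $u$ can be coordinated with a geodesic from $b$ to $b_4$.*

*Proof.* For the first statement, let $u'$ be the last point up to $u$ with $\|u'-b\|_\infty\ge6$. Then $d(u',a)\le C$, the configuration $(u',b)$ is a checkpoint, and $A$ can move from $u'$ to $u$ with $B$ at $b$. We have
$$d(b_1,u')\ge s-t_1-\delta-C,\qquad d(b_1,b)\le t-t_1,$$
$$s-s_1-\delta-C\le d(a_1,u')\le s-s_1.$$
By (3) and $\lambda_1\ge\Lambda$, these bounds imply
$$d(b_1,u')\ge d(a_1,u')>d(b_1,b)+6.$$
So Lemma 11 applies from $\mathbf p_1$ to $(u',b)$, and exception (ii) does not occur. Exception (i) is excluded by hypothesis.

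For the second statement, let $u'$ be the first point from $u$ on with $\|u'-b\|_\infty\ge6$. Now
$$d(b,a_4)\ge s_4-t-\delta,\qquad d(b,b_4)\le t_4-t,$$
$$s_4-s-\delta-C\le d(u',a_4)\le s_4-s.$$
By (3), $d(b,a_4)\ge d(u',a_4)>d(b,b_4)+6$, and Lemma 11 applies in the same way. ∎

Suppose $\alpha^-$ or $\alpha^+$ has no notch point of $b$. Then the claim, with $u=a$, replaces the subplan from $\mathbf p_1$ to time $\tau$, or the one from time $\tau$ to $\mathbf p_4$, by one simple plan. This contradicts (M). So both geodesics contain notch points of $b$.

**Bypassing the notch.** Since $b$ is clear, these notch points lie in one quadrant. Say $b=(0,0)$ and the quadrant is NE. By Lemma 8(c), they all lie in $U=Z'\cap\mathrm{sh}(b)$ for a single seal. The set $U$ can be entered or left only through the top side $y=1$ or the right side $x=1$ of the shadow. As in Lemma 8(d), a geodesic that enters and leaves $U$ touches both sides and never returns.

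Follow both geodesics outward from $a$. They cannot both end in $U$, because $a_1$ and $a_4$ are far apart. So one of them touches both sides, and the other touches at least one. This gives a chord between them. Their concatenation is a $\delta$-geodesic, so their entry points into $U$ are at most $1+\delta$ apart along it.

Both geodesics are long, so both leave $U$ again. They do so at points $u^-$ and $u^+$ within distance 4 of $a$, and neither has a notch point of $b$ beyond that.

We now join $u^-$ to $u^+$ along the boundary of $\mathrm{sh}(b)$, by a path no longer than the route through $a$. If they lie on the same side, use the chord between them.

Otherwise the two entry points also lie on different sides. The subpath between these entry points avoids $\mathrm{sh}(b)$ and has length at most $1+\delta$. If a block contained the corner $(1,1)$, this subpath would have to go around two sides of that block or around the shadow. Its length would then be at least 2. So $(1,1)\in F$, and we join $u^-$ to $u^+$ by two chords through this corner. One chord is no longer than the horizontal extent of one visit to $U$. The other is no longer than the vertical extent of the other visit.

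Apply the claim to $u^-$ and $u^+$. We obtain a plan
$$\mathbf p_1\to(u^-,b)\to(u^+,b)\to\mathbf p_4$$
that consists of at most four simple plans and costs no more than the original subplan. That subplan has at least nine interior junctions, which contradicts (M).

Both cases are impossible. So the number of pieces is bounded by an absolute constant, and Lemma 14 completes the proof of Theorem 2. ∎

## 5 Conclusion

MIN-SUM for two unit squares can be solved in polynomial time in every polygonal environment, under both the $\ell_1$-metric and the Euclidean metric. The reason is that all but a constant number of the bends of some optimal plan come from a fixed set of $O(n^3)$ points. Two questions remain.

- What is the smallest possible value of $N_0$? Our use of averaging and Ramsey's theorem gives an enormous bound.
- Can the running time be reduced to a polynomial of small degree, comparable with the $O(n^4\log n)$ bound of [3] for the rectilinear case?
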